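# Odd dissections of a rectangle into congruent convex pieces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if a rectangle is dissected into an odd number of congruent convex pieces, then the pieces are rectangles. For the square this was conjectured by Rao, Ren and Wang. It follows that, for every odd prime $p$, the only dissection of a square into $p$ congruent convex pieces is the one into parallel strips. This answers a question of Yuan, Zamfirescu and Zamfirescu. The proof extends the signed edge-direction invariants used for triangle tilings to characters of 2-power order. It uses no computer calculation.

## 1. Introduction

A *dissection* of a polygon $R$ is a finite family of compact sets, called *tiles*, whose union is $R$ and whose interiors are nonempty and pairwise disjoint. Dissections need not be edge-to-edge, and congruences may reverse orientation.

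For even $N$, a rectangle is easily cut into $N$ congruent triangles or trapezoids. For odd $N$, the only known congruent convex tiles are rectangles. In the 1980s Danzer conjectured that five congruent pieces tiling a square must be rectangles (see [14]). Two general problems about convex tiles grew out of this.

**Problem** (Yuan, Zamfirescu and Zamfirescu [14]). If $p\ge3$ is prime, is every dissection of a square into $p$ congruent convex tiles the dissection into parallel strips?

**Conjecture** (Rao, Ren and Wang [11]). If a square is dissected into an odd number of congruent convex polygons, then they are rectangles.

### Previous results

Earlier work fixes either the number $N$ of tiles or their shape.

- Maltby [9] settled $N=3$ for all rectangles.
- Yuan, Zamfirescu and Zamfirescu [14] settled $N=5$ for the square.
- Maldonado and Roldán-Pensado [8] settled $N=7,9$ for the square and $N=5,7$ for all rectangles, by computer search.
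- Triangular tiles are excluded for all odd $N$ by the theorem of Monsky [10], which extends work of Thomas [12].
- Rao, Ren and Wang [11] excluded tiles with six or more sides and, for the square, right-angle trapezoids. They also announced a computer-assisted exclusion of pentagons involving hundreds of cases. They left general quadrilaterals open.

To my knowledge, the Conjecture was open for every odd $N\ge11$, and the Problem for every prime $p\ge 11$.

### New results

We settle both.

**Theorem 1.** *If a rectangle is dissected into an odd number of congruent convex tiles, then the tiles are rectangles with sides parallel to its sides.*

**Corollary 2.** *If $p$ is an odd prime, every dissection of a square into $p$ congruent convex tiles is obtained by $p-1$ equally spaced cuts parallel to one side.*

The proof covers most parallelograms as well. Put
$$H=\{k\pi/m:\ k,m\in\mathbb Z,\ m\text{ odd}\}.$$
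This is an additive group, closed under division by odd integers. Since $\pi/2\notin H$, Theorem 1 is a special case of the following.

**Theorem 3.** *Let $R$ be a parallelogram whose angles are not in $H$. If $R$ is dissected into an odd number of congruent convex tiles, then the tiles are parallelograms with sides parallel to those of $R$.*

The main tool, Theorem 5, is a parity criterion that holds for arbitrary polygonal tiles, convex or not.

### Method

The starting point is an idea in Beeson's work on tilings of triangles by congruent triangles [1]. It builds on an invariant of Laczkovich [7] and belongs to the family of invariants of Hadwiger and Glur [3]. Beeson weights each side by a $\pm1$-valued character of its direction, chosen so that opposite directions have opposite signs. Interior sides cancel, and all tiles contribute the same amount up to sign. The boundary value is therefore $M$ times the value of one tile, where $M\equiv N\pmod 2$.

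For a rectangle no such character exists, because the half-turn is the square of the quarter-turn. We use instead all characters of 2-power order that take the value $-1$ on the half-turn. They still detect the parity of $N$, and together they impose linear relations on the side lengths of the tile (Section 2). These relations allow us to define a second invariant, a signed area (Section 3). The two invariants and an angle count leave only parallelograms and one family of pentagons (Section 4). A local argument excludes the pentagons (Section 5).

## 2. Direction characters and parity

Identify the plane with $\mathbb C$, and let $S$ be the unit circle. Polygons are simple, and their boundaries are oriented counterclockwise. An oriented segment $e$ has length $|e|$ and direction $u(e)\in S$.

For a function $f:S\to\mathbb C$ with $f(-u)=-f(u)$ and a polygon $P$, put
$$\Phi_f(P)=\sum_{e\text{ a side of }P}|e|\,f(u(e)).$$

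**Lemma 4.** *If $P$ is dissected into polygons $P_1,\dots,P_N$, then $\Phi_f(P)=\sum_j\Phi_f(P_j)$.*

*Proof.* Cut the sides of the tiles at all vertices of tiles, and call the resulting pieces *elementary segments*. An elementary segment on $\partial P$ belongs to one tile, and has the same orientation in that tile as in $P$. Every other elementary segment belongs to two tiles, with opposite orientations, so its contributions cancel. ∎

Let $U\subset S$ be the group of roots of unity of odd order. Then $-1\notin U$, and
$$e^{i\theta}\in U\cup(-U)\iff\theta\in H. \tag{1}$$

**Definition.** A polygon is *weakly balanced* if, for every $u\in S$, its sides with directions in $uU$ have the same total length as its sides with directions in $-uU$.

Every centrally symmetric polygon is weakly balanced. (Replacing $U$ by $\{1\}$ gives the balanced polygons of Stein's conjecture on dissections into equal-area triangles, recently proved by Krachun [5].)

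Call $f:S\to\mathbb C$ *admissible* if $f(-u)=-f(u)$ and $f$ is constant on each coset of $U$. If $P$ is weakly balanced, then $\Phi_f(P)=0$ for every admissible $f$.

Every isometry has the form $z\mapsto\rho z+c$ or $z\mapsto-\rho\bar z+c$, with $\rho\in S$. When the image polygon is again oriented counterclockwise, side directions transform by
$$u\mapsto\rho u\qquad\text{or}\qquad u\mapsto\rho u^{-1}, \tag{2}$$
respectively. Both maps permute the cosets of $U$ and commute with negation. So weak balance is preserved by congruence.

**Theorem 5.** *If a weakly balanced polygon $R$ is dissected into an odd number of congruent copies of a polygon $T$, then $T$ is weakly balanced.*

*Proof.* Let the tiles be $T_1,\dots,T_N$. Choose an isometry from $T$ onto each $T_j$, with parameter $\rho_j$ as in (2). Number the tiles so that exactly the first $k$ of these isometries preserve orientation.

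Let $G$ be the subgroup of $S/U$ generated by the cosets of $-1$, of the $\rho_j$, and of the side directions of $T$ and $R$. If $z^m\in U$ with $m$ odd, then $z\in U$. Hence $G$ has no nontrivial element of odd order. Being finitely generated, $G$ is the product of a free abelian group and a finite 2-group.

The subgroups $G^{2^n}$ of $2^n$-th powers therefore decrease and have trivial intersection. Choose $n\ge1$ so large that the quotient map
$$G\to\Gamma:=G/G^{2^n}$$
is injective on the finite set of cosets $\pm u(e)U$, where $e$ runs over the sides of $T$. When $uU\in G$, write $[u]$ for its image in $\Gamma$. The group $\Gamma$ is finite, and the values of its characters are powers of $\zeta=e^{2\pi i/2^n}$.

For a character $\chi$ of $\Gamma$, put
$$z_\chi=\sum_{e\text{ a side of }T}|e|\,\chi([u(e)]).$$

*Claim: if $\chi([-1])=-1$, then $z_\chi=0$.*

Define $f(u)=\chi([u])$ if $uU\in G$, and $f(u)=0$ otherwise. This function is admissible, so $\Phi_f(R)=0$. By (2),
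$$\Phi_f(T_j)=\begin{cases}\chi([\rho_j])\,z_\chi,& j\le k,\\ \chi([\rho_j])\,\overline{z_\chi},& j>k.\end{cases}$$
Lemma 4 gives
$$\lambda z_\chi+\mu\overline{z_\chi}=0,\qquad\text{where}\quad \lambda=\sum_{j\le k}\chi([\rho_j]),\quad \mu=\sum_{j>k}\chi([\rho_j]).$$
Suppose $z_\chi\ne0$. Then $|\lambda|=|\mu|$, so
$$\lambda\bar\lambda=\mu\bar\mu\quad\text{in }\mathbb Z[\zeta]. \tag{3}$$
The minimal polynomial of $\zeta$ is $t^{2^{n-1}}+1$, whose value at $1$ is $2$. So there is a ring homomorphism $\mathbb Z[\zeta]\to\mathbb Z/2\mathbb Z$ sending $\zeta$ to $1$. Each of $\lambda,\bar\lambda$ is a sum of $k$ powers of $\zeta$, and each of $\mu,\bar\mu$ is a sum of $N-k$ such powers. Applying the homomorphism to (3) gives
$$k^2\equiv(N-k)^2\pmod 2.$$
This is impossible because $N$ is odd. The claim follows.

Now define $\Delta:\Gamma\to\mathbb R$ by
$$\Delta(g)=\sum_{[u(e)]=g}|e|-\sum_{[-u(e)]=g}|e|,$$
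where $e$ runs over the sides of $T$. For every character $\chi$ we have $\chi([-1])=\pm1$, so the claim gives
$$\sum_{g\in\Gamma}\Delta(g)\chi(g)=\bigl(1-\chi([-1])\bigr)z_\chi=0.$$
By Fourier inversion on $\Gamma$, we get $\Delta=0$.

If $uU$ is one of the cosets $\pm u(e)U$, then by the choice of $n$, the equation $\Delta([u])=0$ is exactly the equality required for weak balance. For any other $u$, both total lengths are zero. ∎

## 3. A signed-area obstruction

Call two sides $e,e'$ of a polygon equivalent if $u(e)/u(e')\in U\cup(-U)$. By (1), this means that the angle between them lies in $H$. We call the equivalence classes simply *classes*. Congruences carry classes to classes.

In a weakly balanced polygon, each class splits into two sets of equal total length. This has three consequences.

- **(W1)** Every class has at least two sides.
- **(W2)** In a class of two sides, the lengths are equal.
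- **(W3)** In a class of three sides, one length is the sum of the other two.

Call a class *connected* if its sides are consecutive along the boundary. This includes the case of a class containing all the sides.

The next proof redraws the dissection with new edge directions and compares signed areas. This device is in the spirit of Conway and Lagarias [2] and of Laczkovich's conjugate tilings [6].

**Proposition 6.** *Let $R$ be a parallelogram whose angles are not in $H$. If $R$ is dissected into weakly balanced polygons, then some tile has a class that is not connected.*

*Proof.* Let two consecutive sides of $R$ have directions $u_1,u_2$ and lengths $\ell_1,\ell_2$. For $r=1,2$, let $f_r$ equal $1$ on $u_rU$, equal $-1$ on $-u_rU$, and vanish elsewhere. Both functions are admissible. By (1) and the hypothesis on $R$, there is no direction at which both are nonzero.

Let $K$ be the plane graph formed by the elementary segments. A simple cycle in $K$ bounds a polygon that is a union of tiles. By Lemma 4 and weak balance, the sum of $|e|f_r(u(e))$ around the cycle is zero, for $r=1,2$.

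Hence there are real functions $X,Y$ on the vertices of $K$ whose increments along each oriented elementary segment $e$ are
$$|e|f_1(u(e))\qquad\text{and}\qquad|e|f_2(u(e)),$$
respectively. Extend $X$ and $Y$ linearly along the elementary segments. If $P$ is a tile or $R$ itself, put
$$I(P)=\oint_{\partial P}X\,dY.$$
Interior segments cancel as in Lemma 4, so $I(R)$ is the sum of $I(P)$ over all tiles $P$.

Along the four sides of $R$, the point $(X,Y)$ moves by $(\ell_1,0)$, $(0,\ell_2)$, $(-\ell_1,0)$ and $(0,-\ell_2)$, tracing a rectangle. Thus $I(R)=\ell_1\ell_2\neq0$.

Suppose that every class of a tile $P$ is connected. The sides of $P$ on which $f_2\ne0$, if there are any, form one class. Their union is a connected set $J$, and $dY=0$ on the rest of $\partial P$. Since $f_1=0$ along $J$, the function $X$ has a constant value $X_0$ on $J$. Therefore
$$I(P)=X_0\int_J dY=X_0\,\Phi_{f_2}(P)=0.$$
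If there are no such sides, then $I(P)=0$ as well. Since $I(R)\ne0$, some tile must have a class that is not connected. ∎

## 4. Reduction to one family of pentagons

From now on, $R$ is a parallelogram whose angles are not in $H$. It is dissected into an odd number $N$ of copies $T_1,\dots,T_N$ of a convex tile $T$.

**The tile is a polygon.** For each $j\ne1$, convexity gives a closed half-plane that contains $T_1$ and whose interior misses $T_j$. Intersect these half-planes with $R$ to obtain a convex polygon $P\supseteq T_1$. The interior of $P$ misses all the other tiles, so it lies in $T_1$. Hence $P=T_1$.

Let $q$ be the number of sides of $T$. A *node* is a point that is a vertex of at least one tile. For a node $v$, let $d(v)$ be the number of tiles having a vertex at $v$, and let $\pi\sigma(v)$ be the sum of their angles at $v$. All tile angles are less than $\pi$. There are three kinds of nodes.

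- The four *corners* of $R$. Each has $d\ge1$, and their values of $\sigma$ add up to $2$.
- *Flat nodes*, which lie in the relative interior of a side of $R$ or of a tile. These have $\sigma=1$ and $d\ge2$.
- *Full nodes*, which are all the others. These lie in the interior of $R$ and have $\sigma=2$ and $d\ge3$.

**The tile has at most five sides.** This is the standard count, as in [11]. We have $\sigma\le\frac23d$ at flat and full nodes, and the same inequality holds strictly when summed over the four corners. Thus
$$(q-2)N=\sum_v\sigma(v)<\frac23\sum_vd(v)=\frac23qN,$$
which gives $q\le5$.

**The remaining shapes.** By Theorem 5, $T$ is weakly balanced. By Proposition 6, it has a class that is not connected.

If $q=3$, every set of sides is consecutive, so this is impossible.

If $q=4$, the disconnected class consists of two opposite sides. By (W1), the other two sides also form a class. By (W2), both pairs of opposite sides have equal lengths. So $T$ is a parallelogram.

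If $q=5$, there is more than one class. By (W1) there are exactly two, of sizes two and three. The sides in the smaller class are not adjacent, since otherwise both classes would be connected. We can therefore label the vertices $A,B,C,D,E$ in cyclic order so that the classes are
$$\{BC,\ DE\}\qquad\text{and}\qquad\{CD,\ EA,\ AB\}. \tag{4}$$

## 5. Excluding the pentagons

Assume that $T$ is a pentagon with the classes (4). We derive a contradiction.

Let $\alpha,\beta,\gamma,\delta,\varepsilon$ be the angles at $A,B,C,D,E$. Label the vertices of each tile $T_j$ as $A_j,\dots,E_j$ by a fixed congruence with $T$. Using (W2), write
$$|BC|=|DE|=a,\qquad |CD|=b,\qquad |EA|=x,\qquad |AB|=y.$$

By (W3), $b=x+y$ or $b=|x-y|$. The triangle $ABE$ is nondegenerate, so $|x-y|<|BE|<x+y$. Hence $|BE|\ne b$. If $\gamma+\delta=\pi$, then $BCDE$ would be a parallelogram and $|BE|$ would equal $b$. Therefore
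$$\gamma+\delta\ne\pi. \tag{5}$$

By (4), the numbers $\alpha$, $\beta+\gamma$, $\gamma+\delta$ and $\delta+\varepsilon$ lie in $H$, while $\beta$ does not. Thus
$$\alpha\equiv0,\qquad \beta\equiv-\gamma\equiv\delta\equiv-\varepsilon\not\equiv0\pmod H. \tag{6}$$

### Step 1. The structure of the nodes

At a node $v$, let $m(v)$ be the number of tile vertices labelled $A$, and let $n(v)$ be the number with other labels.

Suppose $v$ is not a corner. Its angle sum is $\pi$ or $2\pi$, so it lies in $H$. By (6), this sum is congruent modulo $H$ to $k\beta$ for an integer $k\equiv n(v)\pmod2$. If $k$ were odd, then $k\beta\in H$ would imply $\beta\in H$. So $n(v)$ is even.

Give each node the weight $w(v)=m(v)+n(v)/2$. Each tile contributes total weight $3$ and has angle sum $3\pi$. Hence
$$\sum_vw(v)=3N=\sum_v\sigma(v). \tag{7}$$
We compare the two sums at each kind of node.

- At a full node, $m+n\ge3$ and $n$ is even. So $w\ge2=\sigma$, with equality only for $(m,n)=(1,2)$ or $(0,4)$.
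- At a flat node, $m+n\ge2$ and $n$ is even. So $w\ge1=\sigma$, with equality only for $(m,n)=(0,2)$.
- At a corner, $w\ge\frac12$, with equality only for $(m,n)=(0,1)$. So the corners have total weight at least $2$, which is their total $\sigma$.

By (7), equality holds throughout. This proves the following.

- **(a)** Each corner of $R$ is filled by a single tile angle, whose label is not $A$.
- **(b)** Each flat node carries exactly two tile vertices, neither labelled $A$.
- **(c)** Each vertex labelled $A$ lies at a full node carrying exactly three tile vertices.

### Step 2. The corners

By (a), a tile at a corner of $R$ has both of its sides at that corner on $\partial R$. By (c), no vertex labelled $A$ lies on $\partial R$. Since $B$ and $E$ are adjacent to $A$, the label at each corner is $C$ or $D$.

If $R$ were not a rectangle, its two distinct supplementary angles would be $\gamma$ and $\delta$, contrary to (5). So $R$ is a rectangle.

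Everything so far is symmetric under reversing the labelling, which interchanges $B$ with $E$ and $C$ with $D$. We may therefore assume that $C_1$ is a corner of $R$. Then, by (5),
$$\gamma=\pi/2,\qquad\delta\ne\pi/2.$$

### Step 3. The shape of the tile

Choose coordinates in which
$$C=(0,0),\quad D=(b,0),\quad B=(0,a),\quad E=(b-a\cos\delta,\ a\sin\delta).$$
We first show that
$$\delta+\varepsilon>\pi. \tag{8}$$
The side from $E$ to $A$ has direction angle $2\pi-\delta-\varepsilon$. If $\delta+\varepsilon\le\pi$, then $A$ is no higher than $E$. As $D$ is lower than $E$, convexity would make $E$ a highest point of $T$. But $B$ has height $a>a\sin\delta$. This proves (8).

The point $D_1$ lies on $\partial R$. It is not a corner, by (a) and $\delta\ne\pi/2$, so it is a flat node. By (b), $\pi-\delta$ equals one of $\beta,\gamma,\delta,\varepsilon$. It is neither $\gamma$ nor $\delta$, because $\delta\ne\pi/2$. It is not $\varepsilon$, by (8). Since the five angles add up to $3\pi$, we obtain
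$$\beta+\delta=\pi,\qquad \alpha+\varepsilon=3\pi/2. \tag{9}$$
In particular, $\alpha$ and $\varepsilon$ are both obtuse.

The ray from $B$ to $A$ has direction $(\sin\beta,-\cos\beta)=(\sin\delta,\cos\delta)$. The vector $\nu=(-\cos\delta,\sin\delta)$ is normal to it, and $\nu\cdot(C-B)=-a\sin\delta<0$. By convexity, $E$ lies strictly on the same side of the line $AB$ as $C$. So
$$h:=\nu\cdot(E-B)=a(1-\sin\delta)-b\cos\delta<0.$$
This forces $\cos\delta>0$. Thus $\delta$ is acute and $\beta$ is obtuse, and we have shown:

- **(d)** The only acute angle of $T$ is at $D$, and the only right angle is at $C$.

Moreover,
$$|BE|^2=(b-a\cos\delta)^2+a^2(1-\sin\delta)^2=b^2+2ah<b^2.$$
Since $\alpha$ is obtuse, $BE$ is the longest side of the triangle $ABE$. Therefore
$$x<b\qquad\text{and}\qquad y<b. \tag{10}$$

### Step 4. The contradiction

We need one more fact.

- **(e)** No vertex labelled $A$ or $E$ lies in the relative interior of a side of a tile.

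For $A$ this follows from (b). If a vertex labelled $E$ were at a flat node, the other angle there would be the acute angle $\pi-\varepsilon$. By (d) this angle would be $\delta$, contrary to (8). This proves (e).

The point $B_1$ lies on $\partial R$. It is not a corner, because $\beta$ is obtuse, so it is a flat node. By (b) and (d), the other vertex there has label $D$, say $B_1=D_2$. One of the sides $D_2C_2$ and $D_2E_2$ runs along the ray from $B_1$ through $A_1$.

That side cannot be $D_2C_2$. Its length is $b>y$, so it would contain $A_1$ in its relative interior, contrary to (e). Hence it is $D_2E_2$. By (e), $A_1$ is not interior to $D_2E_2$, and $E_2$ is not interior to $B_1A_1$. It follows that
$$E_2=A_1.$$

By (c), this point is a full node at which exactly one further tile $T_3$ has a vertex. By (9), the angle of $T_3$ there is $2\pi-\alpha-\varepsilon=\pi/2$. By (d), that vertex is $C_3$.

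The tiles $T_1$ and $T_2$ share the side $A_1B_1=E_2D_2$. So the two sides of $T_3$ at $C_3$ run along the other sides of $T_1$ and $T_2$ at this point, namely $A_1E_1$ and $E_2A_2$. Both of these have length $x$. By (10), the side $C_3D_3$ has length $b>x$, so it contains $E_1$ or $A_2$ in its relative interior. This contradicts (e).

Hence $T$ is not a pentagon.

## 6. Proofs of the main results

*Proof of Theorems 3 and 1.* By Sections 4 and 5, the tiles are parallelograms. Suppose that some tile has a side parallel to no side of $R$. Regard that direction as horizontal, and choose a highest horizontal side $e$ of a tile.

This tile lies below $e$, since its opposite side is also horizontal. As $R$ is convex and has no horizontal side, the relative interior of $e$ lies in the interior of $R$. So another tile lies above $e$ and has a side overlapping $e$. The opposite side of that tile is horizontal and higher than $e$, a contradiction.

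This proves Theorem 3. Theorem 1 follows because $\pi/2\notin H$. ∎

*Proof of Corollary 2.* Take the square to be $[0,1]^2$. By Theorem 1, the tiles are axis-parallel rectangles, with side lengths $a$ and $b$ satisfying $pab=1$.

We use a classical integral argument (see [13]). The function $(s,t)\mapsto e^{2\pi i(s+t)/a}$ has integral zero over each tile, and hence over the square. Thus
$$\Bigl(\int_0^1e^{2\pi is/a}\,ds\Bigr)^2=0,$$
so $1/a$ is an integer. Likewise $1/b$ is an integer. Their product is the prime $p$, so $\{a,b\}=\{1,1/p\}$.

Each tile is therefore a horizontal or vertical strip crossing the whole square. A horizontal strip and a vertical strip would overlap, so all the strips are parallel. ∎

If $N$ is even or composite, a square clearly has other dissections into $N$ congruent convex tiles. So for $N\ge2$, the strip dissection is the only one exactly when $N$ is an odd prime.

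## 7. Scope of the results

Convexity cannot be dropped from Theorem 1, even for the square. A $5\times9$ rectangle can be tiled by fifteen L-trominoes (see [4]). The four orientations of the L-tromino are related by reflections in the coordinate axes. The pieces therefore remain congruent when the rectangle is stretched to a square.

Theorem 3 does not extend to all centrally symmetric polygons. Three rays from the centre at angles of $2\pi/3$, avoiding the vertices, cut a regular hexagon into three congruent convex pentagons.

We have not treated parallelograms with angles in $H$, and we do not settle Danzer's conjecture for five nonconvex pieces. In both cases Theorem 5 shows that a polygonal tile must be weakly balanced.
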